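\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tgen}{T_{\mathrm{gen}}}
\newcommand{\Tsym}{T_{\mathrm{sym}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs of the Running Time Bounds for Power Law Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brach, Cygan, \L{}\k{a}cki and Sankowski showed that a power law upper bound on the degrees of a graph speeds up several classical algorithms. Their central theorem gives a fast algorithm for the determinant of a matrix supported on such a graph. Its proof relies on a black-box algorithm for the Frobenius normal form and on two preconditioning theorems, and it treats symmetric matrices separately.

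We give a proof that needs none of this. We replace the dense rows by Vandermonde rows, factor the inverse of the new matrix by Gram--Schmidt orthogonalization, and undo the replacement with one small determinant. The same argument covers general and symmetric matrices, and it yields the bounds for linear systems, PageRank and perfect matching. We also derive the bounds for triangles, cliques and transitive closure from a single estimate of the $i$-th largest degree.
\end{abstract}

\section{Introduction}

In many large networks the number of vertices of degree $d$ decays roughly like $d^{-\alpha}$. Brach, Cygan, \L{}\k{a}cki and Sankowski~\cite{BCLS} turned this observation into a worst-case condition, that of being \emph{power law bounded} (PLB) with exponent $\alpha$ and shift $t$. Their main result is a collection of running time bounds for PLB graphs. The hardest is the bound for the determinant, and their algorithms for linear systems, perfect matching and PageRank are built on its proof. We regard it as the main theorem of~\cite{BCLS}.

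The aim of this paper is a simpler proof of that theorem, with the same hypotheses and the same running times. We also reprove the other running time theorems of~\cite{BCLS}. No lemma of that paper is used, and no result on sparse or black-box linear algebra is assumed.

\subsection{Our Results and Related Work}\label{sec:results}

Put $\tau=t+1$ and $N=n\tau^{\alpha-1}$, so that $N=n$ when there is no shift. We write $\omega$ for the exponent of matrix multiplication and $\omega(a,b,c)$ for the cost of multiplying an $a\times b$ matrix by a $b\times c$ matrix. Theorem numbers in~\cite{BCLS} refer to its full arXiv version.

\paragraph{Algebraic Matrix Algorithms}
Let $1<\alpha<2$, the range treated by the algebraic proofs in~\cite{BCLS}. For $1\le k<N^{1/\alpha}$ define
\[
\Tgen(k)=nNk^{2-\alpha}+\omega(n,n,Nk^{1-\alpha}),\qquad
\Tsym=nN^{1+\frac{(\omega-2)(2-\alpha)}{(\omega-2)\alpha+3-\omega}} .
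\]
The main theorem states that the determinant of a matrix supported on a directed PLB graph can be computed in $O(\Tgen(k))$ time, and in $O(\Tsym)$ time if the matrix is symmetric \cite[Theorems~6.3 and~6.7, Corollary~6.9]{BCLS}. This is Theorem~\ref{thm:main} below.

The original proof splits off the few dense rows and takes the Schur complement of the remaining sparse square block. That block can be singular. It is therefore repaired with two preconditioners of Kaltofen and Saunders~\cite{KS}, and then inverted implicitly by Eberly's Frobenius form algorithm~\cite{Eberly}. Generic symmetric matrices get a separate proof, based on the Lanczos algorithm. We know of no later simplification.

We never invert a submatrix of the input. Instead we overwrite the dense rows of $M$ by Vandermonde rows. The new matrix $S$ is fast to apply, it is very likely nonsingular if $M$ is, and $MS^{-1}$ is block triangular. All that remains is to write $S^{-1}$ as a product of two matrices, which is done in Lemma~\ref{lem:factor}.

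The ingredients are classical, and our contribution is this way of combining them. Completing a rectangular matrix by random rows is an idea of Wiedemann~\cite{Wiedemann}. Random Vandermonde matrices are used to preserve rank in, e.g.,~\cite{CKL}. Lemma~\ref{lem:factor} is the two-sided Lanczos process~\cite{Lanczos}; see~\cite{EK} for its analysis over finite fields and~\cite{EGGSV} for related factorizations of the inverse. The diagonal scaling in that lemma, and the argument that it makes the characteristic polynomial squarefree, come from Chen et al.~\cite{CEKSTV}. We prove the lemma in full.

\paragraph{Counting Triangles and Maximum Clique}
We keep the algorithms of~\cite{BCLS}, which go back to the ideas of~\cite{CN,AYZ}, and shorten their analysis. Summing over positions in the sorted order, rather than over degrees, removes the need for the summation lemmas used in~\cite{BCLS} and in the exposition~\cite{RS}. One calculation then gives all four triangle bounds \cite[Theorems~5.4--5.7]{BCLS}, and one more gives the clique bounds \cite[Theorems~5.9 and~5.10]{BCLS}.

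\paragraph{Transitive Closure}
Graph searches replace the block formula of \cite[Theorem~6.1]{BCLS}. Besides the original bound $O(\Tgen(k))$, this gives $O(\Tsym)$ for all directed PLB graphs.

\paragraph{Perfect Matching}
We recover the $O(\Tsym)$ bound of \cite[Theorem~6.14]{BCLS} from classical results. Faster algorithms for arbitrary graphs have recently been announced~\cite{LLZ,OpenAI}; we do not use them.

\paragraph{Two Statements We Do Not Claim}
First, \cite[Corollary~6.11]{BCLS} asserts that all entries of the inverse can be computed within the determinant bounds. We obtain the inverse only in factored form. The argument in~\cite{BCLS} appears to omit the cost of one product of dense $n\times n$ matrices. As $\alpha\to2$, the corollary would invert matrices with $O(1)$ entries per row in nearly quadratic time, which is beyond the best algorithm we know of~\cite{CK}.

Second, the polynomial clique bound for $\alpha>3$ is stated in~\cite{BCLS} for all $t=n^{o(1)}$. We prove the bound $2^{O(t)}\poly(n)$, which is polynomial for $t=O(\log n)$. Section~\ref{sec:clique} shows that the algorithm is not polynomial for larger shifts.

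\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} lists the standard facts we use, and Section~\ref{sec:plb} proves the degree estimate. Section~\ref{sec:comb} treats triangles and cliques, and Section~\ref{sec:alg} the algebraic algorithms. The proof of the main theorem consists of Lemmas~\ref{lem:rank} and~\ref{lem:split} together with Section~\ref{sec:det}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and have $n$ vertices. In a directed graph, degree means out-degree. Implied constants may depend on $\alpha$, $\omega$ and the constants $c_1,c_2$ below, but not on $t$. We set $\gamma=1/(\alpha-1)$, so that $\tau n^\gamma=N^\gamma$. Comparison with an integral gives
\begin{equation}\label{eq:tail}
\sum_{j\ge0}(x+j)^{-c}=O(x^{1-c})\qquad\text{for } x\ge1 \text{ and constant } c>1 .
\end{equation}

We follow the conventions of~\cite{BCLS} on matrix multiplication: $\omega(n,n,n)=\Theta(n^\omega)$ for a fixed $\omega>2$, and $\omega(a,b,c)$ is symmetric in its arguments up to a constant factor. Cutting matrices into blocks shows, for $s\le n$, that
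\begin{equation}\label{eq:blocks}
\omega(s,n,s)=O(ns^{\omega-1}),\qquad ns^{\omega-1}\le sn^{\omega-1}=O(\omega(n,n,s)).
\end{equation}
The determinant, inverse or transitive closure of an $s\times s$ matrix takes $O(s^\omega)$ time. An $s\times n$ Vandermonde matrix $(\xi_i^{j-1})$ with $s\le n$, or its transpose, can be applied to a vector in $\tilde O(n)$ time by fast multipoint evaluation and its transpose~\cite{BLS}.

Field operations have unit cost. Like the random choices in~\cite{BCLS}, ours need a large field $\F$. We draw uniformly from a fixed set of $n^4$ elements; a smaller field can be extended at a polylogarithmic cost. By the Schwartz--Zippel lemma~\cite{Schwartz}, a nonzero polynomial of degree $O(n^3)$ then vanishes at a random point with probability $O(1/n)$. A constant number of repetitions lowers our failure probabilities to any inverse polynomial.

\section{Power Law Bounded Networks}\label{sec:plb}

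\begin{definition}[\cite{BCLS}]
A graph is \emph{PLB} with parameters $\alpha>1$ and $t\ge0$ if, for each integer $d\ge0$, at most $c_1N\sum_{j=2^d}^{2^{d+1}-1}(j+t)^{-\alpha}$ of its vertices have degree in $[2^d,2^{d+1})$.
\end{definition}

From now on $G$ is such a graph, and its vertices $v_1,\dots,v_n$ are numbered by non-increasing degree. The next lemma is the only place where the definition is used in our upper bounds.

\begin{lemma}\label{lem:rank}
For every $i$ we have $\deg(v_i)+\tau=O(\tau(n/i)^\gamma)$.
\end{lemma}

\begin{proof}
Let $k=\deg(v_i)$; we may assume $k\ge1$. Let $k'$ be the largest power of two not exceeding $k$, so that $k'+t\ge(k+\tau)/2$. All of $v_1,\dots,v_i$ have degree at least $k'$. By the definition and~\eqref{eq:tail},
\[
i\le c_1N\sum_{j\ge k'}(j+t)^{-\alpha}=O\bigl(N(k+\tau)^{1-\alpha}\bigr).
\]
Now solve for $k+\tau$.
\end{proof}

Given $s$, call $v_1,\dots,v_s$ \emph{heavy} and the other vertices \emph{light}. Let $m_s=n+\sum_{i>s}\deg(v_i)$.

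\begin{lemma}\label{lem:split}
Let $1<\alpha<2$ and $1\le k<N^{1/\alpha}$.
\begin{enumerate}
\item[(a)] There is an $s$ with $nm_s+\omega(n,n,s)=O(\Tgen(k))$.
\item[(b)] There is an $s$ with $nm_s+ns^{\omega-1}=O(\Tsym)$.
\end{enumerate}
Both $\Tgen(k)$ and $\Tsym$ are $\Omega(n^{2+\epsilon})$ for a constant $\epsilon>0$.
\end{lemma}

\begin{proof}
For real $x\ge1$ take $s=\min(n,\lceil x\rceil)$. As $\gamma>1$, Lemma~\ref{lem:rank} and~\eqref{eq:tail} give $m_s=O(n+N^\gamma x^{1-\gamma})$.

For (a) let $x=Nk^{1-\alpha}$. Then $N^\gamma x^{1-\gamma}=Nk^{2-\alpha}\ge n$. For (b) let $x=N^{1/\rho}$, where $\rho=(\omega-2)\alpha+3-\omega$. Then $N^\gamma x^{1-\gamma}=x^{\omega-1}=\Tsym/n\ge n$.

The exponent of $N$ in $\Tsym$ exceeds $1$, so $\Tsym\ge n^{2+\epsilon}$. For $\Tgen(k)$ let $\eta=(\omega-2)/2$. If $k\ge n^\eta$, its first term is at least $n^{2+\eta(2-\alpha)}$. Otherwise $Nk^{1-\alpha}\ge n^{1-\eta}$, and its second term is $\Omega(n^{2+\eta})$ by~\eqref{eq:blocks}.
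\end{proof}

\subsection{PLB Neighborhoods}

\begin{definition}[\cite{BCLS}]
An undirected PLB graph with $\alpha>2$ has \emph{PLB neighborhoods} if each vertex of degree $k$ is adjacent to at most $c_2\max\bigl(\log n,\ \tau^{\alpha-2}k\sum_{j=k}^{n-1}j(j+t)^{-\alpha}\bigr)$ vertices of degree $k$ or more.
\end{definition}

For undirected $G$, let $b_i$ be the number of \emph{earlier} neighbors of $v_i$, that is, of neighbors among $v_1,\dots,v_{i-1}$. Clearly $b_i<i$. A second bound has the same shape with and without PLB neighborhoods.

\begin{lemma}\label{lem:back}
We have $b_i=O(\lambda+\tau(n/i)^g)$ with $g=\gamma$ and $\lambda=0$. If $G$ has PLB neighborhoods, the same holds with $g=\max(0,2\gamma-1)$ and $\lambda=\log n$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:rank}. For the second, let $k=\deg(v_i)\ge1$. Earlier neighbors have degree at least $k$. Using $j(j+t)^{-\alpha}\le(j+t)^{1-\alpha}$ and~\eqref{eq:tail}, we get
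\[
b_i=O\bigl(\log n+\tau\,((k+\tau)/\tau)^{3-\alpha}\bigr).
\]
The ratio $(k+\tau)/\tau$ lies between $1$ and $O((n/i)^\gamma)$, and $(3-\alpha)\gamma=2\gamma-1$.
\end{proof}

\section{Counting Triangles and Maximum Clique}\label{sec:comb}

In this section $G$ is undirected and $(g,\lambda)$ is either pair from Lemma~\ref{lem:back}.

\subsection{Counting Triangles}

The \emph{plain} algorithm does the following for each vertex $v$. It marks the earlier neighbors of $v$, and for every later neighbor $v_i$ of $v$ it counts the marked earlier neighbors of $v_i$. Each triangle is found once, with $v$ as its middle vertex, and $v_i$ is responsible for $O(1+b_i^2)$ work. The \emph{algebraic} algorithm does this only for light $v_i$. The triangles it misses are those with three heavy vertices, and it counts them in $O(s^\omega)$ time by cubing their adjacency matrix.

\begin{theorem}\label{thm:triangles}
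The plain algorithm takes $O(n\lambda^2+n\tau^2)$ time if $g<1/2$, and $O(n\lambda^2+n\tau^2\log n)$ time if $g=1/2$. If $g>1/2$, triangles are counted in
\[
O\bigl((\tau n^g)^{2\theta/(\theta-1+2g)}\bigr)
\]
time, where $\theta=3$ for the plain algorithm and $\theta=\omega$ for the algebraic one with a suitable $s$.
\end{theorem}

\begin{proof}
Since $b_i<i$, the heavy vertices cost $O(s^\theta)$ in either algorithm. By Lemma~\ref{lem:back}, the total time is
\[
O\Bigl(s^\theta+n+n\lambda^2+\tau^2n^{2g}\sum_{s<i\le n}i^{-2g}\Bigr).
\]
For $g\le1/2$ take $s=0$. For $g>1/2$ take $s=\min(n,\lceil x\rceil)$ with $x=(\tau n^g)^{2/(\theta-1+2g)}$. By~\eqref{eq:tail}, the last term is $O(\tau^2n^{2g}x^{1-2g})=O(x^\theta)$. The exponent of $n$ in $x^\theta$ exceeds $1$ because $(2g-1)(\theta-1)>0$, so $n+n\lambda^2$ is absorbed.
\end{proof}

Substituting the two values of $g$ gives Theorems~5.4--5.7 of~\cite{BCLS}. In the table, $N'=n^{3-\alpha}\tau^{\alpha-1}$.
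\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
Assumption & Range & Plain & Algebraic\\ \hline
PLB & $1<\alpha<3$ & $O(N^{3/\alpha})$ & $O(N^{2\omega/(3-\alpha-\omega+\alpha\omega)})$\\
 & $\alpha=3$ & $O(n\tau^2\log n)$ & \\
 & $\alpha>3$ & $O(n\tau^2)$ & \\ \hline
PLB neighborhoods & $2<\alpha<7/3$ & $O((N')^{3/2})$ & $O((N')^{2\omega/(7-\omega+(\omega-3)\alpha)})$\\
 & $\alpha\ge7/3$ & $\tilde O(n\tau^2)$ &
\end{tabular}
\end{center}

\subsection{Finding a Maximum Clique}\label{sec:clique}

Every clique consists of its last vertex and some earlier neighbors of that vertex. So it suffices to try, for each $i$, all $2^{b_i}$ sets of earlier neighbors of $v_i$.

\begin{theorem}
This algorithm finds a maximum clique in $\exp(O(N^{1/\alpha}))$ time. With PLB neighborhoods it takes $\exp(O(\sqrt{N'}))$ time for $2<\alpha<3$, and $2^{O(t)}\poly(n)$ time for $\alpha\ge3$.
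\end{theorem}

\begin{proof}
Let $x=(\tau n^g)^{1/(1+g)}$. If $i\le x$, then $b_i<x$. If $i>x$, then $b_i=O(\lambda+x)$ by Lemma~\ref{lem:back}. In the three cases $x$ equals $N^{1/\alpha}$, $\sqrt{N'}$ and $\tau$, respectively.
\end{proof}

The factor $2^{O(t)}$ cannot be removed. Let $t\le n/3$ be a positive integer, and let $G$ be a disjoint union of cliques of size $t+1$. The terms with $j=\Theta(t)$ in the two definitions show that $G$ is PLB and has PLB neighborhoods, with $c_1,c_2$ depending only on $\alpha$. On this graph the algorithm tries at least $2^t$ sets.

\section{Algebraic Algorithms}\label{sec:alg}

Throughout this section $1<\alpha<2$ and $1\le k<N^{1/\alpha}$. The graph $G$ may be directed, except in Section~\ref{sec:matching}.

\subsection{Transitive Closure}

\begin{theorem}
The transitive closure of $G$ can be computed in $O(\min(\Tgen(k),\Tsym))$ time.
\end{theorem}

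\begin{proof}
Let $G_0$ keep only the arcs that leave light vertices. A search in $G_0$ takes $O(m_s)$ time.

For each heavy vertex $h$, search $G_0$ from $h$ and all its out-neighbors in $G$. This gives an $s\times n$ Boolean matrix $Q$ recording the paths that start at a heavy vertex and have no heavy inner vertex. Let $Q_1$ consist of its first $s$ columns. Cutting paths at heavy vertices shows that $Q_1^*Q$ records all paths that start at a heavy vertex. This product takes $O(ns^{\omega-1})$ time.

Finally, for each vertex $w$, search $G_0$ backwards from $w$ and all heavy vertices that reach $w$. This finds exactly the vertices that reach $w$ in $G$, since a path stays in $G_0$ until its first heavy vertex. The total time is $O(nm_s+ns^{\omega-1})$. Apply Lemma~\ref{lem:split} and~\eqref{eq:blocks}.
\end{proof}

\subsection{Determinants}\label{sec:det}

We first factor the inverse of a matrix that is fast to apply.

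\begin{lemma}\label{lem:factor}
Suppose that an $n\times n$ matrix $S$ and its transpose can be applied to a vector in time $\mu\ge n$. There is a randomized $O(n\mu)$ time algorithm that either reports failure or returns $\det S$ and $n\times n$ matrices $K,L$ with $S^{-1}=KL$. For nonsingular $S$ it fails with probability $O(1/n)$.
\end{lemma}

\begin{proof}
Draw a diagonal matrix $Y=\mathrm{diag}(y_1,\dots,y_n)$ and vectors $u,w$ at random. Put $A=YS$ and $\chi(z)=\det(zI-A)$. Define a symmetric bilinear form on $\F[z]$ by
\[
\ip{p}{q}=u^TA\,p(A)\,q(A)\,w .
\]

\emph{The algorithm.} Gram--Schmidt orthogonalization of $1,z,\dots,z^n$ produces monic orthogonal polynomials $p_0,\dots,p_n$ with $\deg p_j=j$. We report failure if $\delta_j=\ip{p_j}{p_j}$ is zero for some $j<n$. The product $\ip{zp_j}{p_i}=\ip{p_j}{zp_i}$ vanishes for $i<j-1$ and equals $\delta_j$ for $i=j-1$. Hence
\[
p_{j+1}=\Bigl(z-\frac{\ip{zp_j}{p_j}}{\delta_j}\Bigr)p_j-\frac{\delta_j}{\delta_{j-1}}\,p_{j-1},
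\]
without the last term when $j=0$. We use this recurrence to compute the column $\kappa_j=p_j(A)w$, the row $\ell_j=u^Tp_j(A)$ and the number $p_j(0)$. Each step takes $O(\mu)$ time, because $\delta_j=\ell_jA\kappa_j$ and $\ip{zp_j}{p_j}=\ell_jA^2\kappa_j$.

Let $K$ have columns $\kappa_j$ and let $L_0$ have rows $\ell_j/\delta_j$, for $0\le j<n$. Orthogonality says that $L_0AK=I$. So $S^{-1}=A^{-1}Y=KL$ with $L=L_0Y$. By the Cayley--Hamilton theorem, the monic polynomial $\chi$ is orthogonal to all polynomials. Thus $\chi=p_n$ and $\det S=(-1)^np_n(0)/\det Y$.

\emph{The probability of failure.} Let $\det S\ne0$. The product $\delta_0\cdots\delta_{j-1}$ is the Gram determinant
\[
\Delta_j=\det\bigl(u^TA^{a+b+1}w\bigr)_{0\le a,b<j},
\]
so the algorithm succeeds if $\Delta_1\cdots\Delta_n\ne0$. This product is a polynomial of degree $O(n^3)$ in $y,u,w$. It suffices to show that no $\Delta_j$ is the zero polynomial.

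Regard the $y_i$ as indeterminates. We claim that $\chi$ is squarefree over $\F(y)$. Otherwise, by Gauss's lemma, $\varphi^2$ divides $\chi$ for some nonconstant $\varphi\in\F[y,z]$. Each $y_i$ occurs in only one row of $zI-A$, so $\chi$ has degree at most one in $y_i$. Therefore $\varphi\in\F[z]$. Setting $y=0$ shows that $\varphi$ divides $z^n$. But then $z$ divides $\chi$, whereas $\chi(0)=\pm\det Y\det S\ne0$.

It follows that $\chi$ is the minimal polynomial of the invertible matrix $A$. So for some $w\in\F(y)^n$ the vectors $Aw,\dots,A^nw$ are independent. Choose $u\in\F(y)^n$ with $u^TA^iw=0$ for $1\le i<j$ and $u^TA^jw=1$. The matrix defining $\Delta_j$ then has ones on its antidiagonal and zeros above it, so $\Delta_j=\pm1$.
\end{proof}

Now let $M$ have a few dense rows. Write $R$ for its first $s$ rows and $P$ for the others. Algorithm~\ref{alg:det} exchanges $R$ for rows that are fast to apply.

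\begin{algorithm}[ht]
\caption{Determinant of a matrix with $s$ dense rows}\label{alg:det}
\begin{algorithmic}[1]
\Function{Determinant}{$M$, $s$}
\State Draw $\xi_1,\dots,\xi_s$ at random.
\State $S:=M$ with row $i$ replaced by $(1,\xi_i,\dots,\xi_i^{n-1})$, for $i=1,\dots,s$
\State Compute $\det S$, $K$, $L$ by Lemma~\ref{lem:factor}; on failure \Return $0$.
\State $Z:=(RK)L_1$, where $L_1$ consists of the first $s$ columns of $L$
\State \Return $\det S\cdot\det Z$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:det}
Suppose that $P$ has at most $m$ nonzero entries, where $m\ge n$. Algorithm~\ref{alg:det} returns $\det M$ with probability $1-O(1/n)$ and takes $O(nm+\omega(n,n,s))+\tilde O(n^2)$ time. If the nonzero positions of $M$ are symmetric, it takes $O(nm+ns^{\omega-1})+\tilde O(n^2)$ time.
\end{lemma}

\begin{proof}
Suppose that line~4 succeeds. Since $M$ and $S$ share their last $n-s$ rows,
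\begin{equation}\label{eq:triangular}
MS^{-1}=\begin{bmatrix}Z&B\\0&I\end{bmatrix},\qquad\text{where }\begin{bmatrix}Z&B\end{bmatrix}=RKL .
\end{equation}
Hence the output is $\det M$. An error therefore requires $\det M\ne0$ and a failure in line~4.

For $J=(j_1,\dots,j_s)$, let $c_J$ be the determinant of the matrix whose rows are the unit vectors $e_{j_1},\dots,e_{j_s}$ followed by the rows of $P$. By linearity in the first $s$ rows,
\[
\det M=\sum_Jc_J\,R_{1j_1}\cdots R_{sj_s},\qquad
\det S=\sum_Jc_J\,\xi_1^{j_1-1}\cdots\xi_s^{j_s-1}.
\]
If $\det M\ne0$, some $c_J$ is nonzero, so $\det S$ is a nonzero polynomial in $\xi$ of degree less than $n^2$. Line~4 then fails with probability $O(1/n)$.

We apply Lemma~\ref{lem:factor} with $\mu=O(m)+\tilde O(n)$. Once $RK$ is known, $Z$ and $\det Z$ take $O(ns^{\omega-1})$ time. In general, $RK$ takes $O(\omega(n,n,s))$ time. In the symmetric case, $R$ has at most $m$ nonzero entries outside its first $s$ columns. Multiplying these entries by $K$ directly takes $O(nm)$ time, and the remaining $s\times s$ block takes $O(ns^{\omega-1})$ time.
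\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be a directed PLB graph with $1<\alpha<2$. Let $M$ be a matrix whose off-diagonal nonzero entries correspond to arcs of $G$. With high probability, $\det M$ can be computed in $O(\Tgen(k))$ time for every $1\le k<N^{1/\alpha}$, and in $O(\Tsym)$ time if the nonzero positions of $M$ are symmetric.
\end{theorem}

\begin{proof}
Order both rows and columns as $v_1,\dots,v_n$. Apply Lemma~\ref{lem:det} with $m=m_s$ and with $s$ from Lemma~\ref{lem:split}. The last claim of Lemma~\ref{lem:split} absorbs the term $\tilde O(n^2)$.
\end{proof}

\subsection{Linear Systems}

\begin{corollary}\label{cor:solve}
Let $M$ be nonsingular. Within the bounds of Lemma~\ref{lem:det}, and hence of Theorem~\ref{thm:main}, we can solve $Mx=b$ or $x^TM=b^T$, and compute the leading $s\times s$ block of $M^{-1}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:triangular},
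\[
M^{-1}=KL\begin{bmatrix}Z^{-1}&-Z^{-1}B\\0&I\end{bmatrix}.
\]
Keep $B$ as the product of $RK$ and the last $n-s$ columns of $L$. This expression can be applied to a vector, from either side, in $O(n^2)$ time. Its leading block is $K_1L_1Z^{-1}$, where $K_1$ consists of the first $s$ rows of $K$. That product takes $O(ns^{\omega-1})$ time.
\end{proof}

\subsection{Perfect Matching}\label{sec:matching}

We use three classical facts.
\begin{enumerate}
\item Let $T$ be an alternating matrix (skew-symmetric with zero diagonal) supported on the edges of a graph. If $T$ is nonsingular, the graph has a perfect matching. If the graph has one and the entries on its edges are random, $T$ is nonsingular with high probability~\cite{Lovasz}.
\item In a graph with $n$ vertices and $m$ edges, a perfect matching can be found in $O(\sqrt n\,m)$ time~\cite{MV}, or with high probability in $O(n^\omega)$ time~\cite{MS}.
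\item (Block inversion.) Let $Q=T^{-1}$, and let $X,\bar X$ partition the indices. Then $T_{\bar X\bar X}$ is nonsingular if and only if $Q_{XX}$ is, and in that case its inverse is $Q_{\bar X\bar X}-Q_{\bar XX}Q_{XX}^{-1}Q_{X\bar X}$.
\end{enumerate}
The elimination step below is that of Rabin and Vazirani~\cite{RV}, and the idea of postponing the updates is from~\cite{MS}.

\begin{theorem}
If an undirected PLB graph with $1<\alpha<2$ has a perfect matching, one can be found in $O(\Tsym)$ time with high probability.
\end{theorem}

\begin{proof}
Take $s$ from Lemma~\ref{lem:split}(b). Attach a new path $v\,v'\,v''$ to each heavy vertex $v$, and move every edge $uv$ between heavy vertices to $u''v''$. A perfect matching of the new graph covers exactly one of $v,v''$ by an old edge, so perfect matchings of the two graphs correspond to each other. Let $T$ be a random alternating matrix for the new graph. Corollary~\ref{cor:solve}, with the $3s$ rows of the triples $\{v,v',v''\}$ placed first, gives the block of $Q=T^{-1}$ on these triples in $O(\Tsym)$ time.

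We match each $v'$ in turn and delete the matched pair, keeping $T$ nonsingular. Row $v'$ of $T$ is supported on $\{v,v''\}$, and $(TQ)_{v'v'}=1$. So $Q_{uv'}\ne0$ for some $u\in\{v,v''\}$. Since $Q$ is alternating, its block on $\{u,v'\}$ has determinant $Q_{uv'}^2\ne0$. By Fact~3 we may delete $u$ and $v'$.

To process $r$ triples, we need only the block of the current inverse on those triples. We process the first half recursively, update the block of the second half by Fact~3 in $O(r^\omega)$ time, and process the second half recursively. As $\omega>1$, all triples take $O(s^\omega)$ time.

By Fact~1 the remaining graph has a perfect matching. With the vertices $v'$ gone, it is the disjoint union of a graph on at most $s$ vertices and a graph with at most $m_s$ edges. Fact~2 completes the matching in $O(s^\omega+\sqrt n\,m_s)$ time.
\end{proof}

\subsection{Complexity of PageRank}

\begin{theorem}
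With high probability, the PageRank vector of $G$ can be computed exactly with $O(\Tgen(k))$ arithmetic operations.
\end{theorem}

\begin{proof}
Let $\Pi$ be the adjacency matrix with each nonzero row divided by its sum, and let $0\le c<1$ be the damping factor. The PageRank vector $\pi$ has sum $1$ and satisfies $\pi^T(I-c\Pi)=\frac{1-c}{n}\mathbf 1^T$. If there are sinks and the walk leaves them by a uniform jump, only the scalar on the right changes. The matrix $I-c\Pi$ is strictly diagonally dominant, hence nonsingular. Solve $x^T(I-c\Pi)=\mathbf 1^T$ by Corollary~\ref{cor:solve} over the reals, and normalize $x$.
\end{proof}

\end{document}
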